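\documentclass[oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{hypo}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\Nc}{\mathcal N}\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}\newcommand{\Dc}{\mathcal D}
\newcommand{\Rc}{\mathcal R}\newcommand{\Uc}{\mathcal U}
\newcommand{\Gc}{\mathcal G}\newcommand{\Jc}{\mathcal J}
\newcommand{\ub}{\overline u}
\newcommand{\vv}{\mathsf v}\newcommand{\pp}{\mathsf p}\newcommand{\cc}{\mathsf c}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\loc}{\mathrm{loc}}\newcommand{\ex}{\mathrm{exp}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\underline{#1}}\par\smallskip}

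\begin{document}

\begin{center}
{\large\bfseries Nonlinear stability of planar discrete shock profiles\\ for multidimensional systems of conservation laws}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

\noindent We consider conservative finite difference schemes with second order dissipation for symmetrizable systems of conservation laws in dimension $d\geq2$. We prove that a uniform spectral stability condition implies the nonlinear asymptotic stability of planar discrete shock profiles. The shock may have any amplitude, any rational direction and any rational speed. The perturbation only has to be small in $\ell^2(\Z^d)$ if $d\geq3$, and in $\ell^p(\Z^2)$ for some $p<2$ if $d=2$. It decays at an algebraic rate when $p<2$. We verify the spectral condition for the Euler equations and Godunov's scheme, either for a generic tangential velocity or with a Rusanov flux in the transverse directions. This gives nonlinearly stable profiles at every Mach number. The proof rests on a space-time $\ell^2$ estimate and uses no pointwise bound on the Green's function.

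\section*{Notations}

Throughout, $d\geq2$ and $m:=d-1$. Points of $\Z^d$ are written $x=(j,y)$ with $j\in\Z$ and $y=(y_2,\dots,y_d)\in\Z^m$. With $e_1,\dots,e_d$ the canonical basis, we set
\[
(D_av)(x):=v(x)-v(x-e_a),\qquad \nabla:=(D_1,\dots,D_d),\qquad\nabla_y:=(D_2,\dots,D_d).
\]
For sequences indexed by $\Z$, we write $D:=D_1$ and $(Tv)_j:=v_{j+1}$, and $\|\cdot\|$ is the norm of $\ell^2(\Z;\C^N)$. Hermitian products are denoted $\langle\cdot,\cdot\rangle$, and $\ell^{p_1,p_2}:=\ell^{p_1}(\Z;\ell^{p_2}(\Z^m))$.

A hat denotes the Fourier transform in $y$. The dual variable $\eta=(\eta_2,\dots,\eta_d)$ ranges over $\T^m:=[-\pi,\pi]^m$, which carries its normalized measure. For $\psi\in\ell^2(\Z^m)$ we set $\|\psi\|_{\dot H^s}^2:=\int|\eta|^{2s}|\hat\psi|^2d\eta$. The symbol $\lesssim$ hides a constant that is independent of times, frequencies and solutions. The positive constants $C,c$ may change from line to line.

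\tableofcontents

\section{Introduction and main results}

\subsection{Setting of the problem}

\head{The system, the scheme and the profiles}

Consider a system of $N$ conservation laws
\begin{equation}\label{pde}
\partial_tu+\sum_{a=1}^d\partial_{x_a}f_a(u)=0,
\end{equation}
and two states $u^\pm\in\R^N$ with $f_1(u^-)=f_1(u^+)$. They define a stationary shock located on $\{x_1=0\}$. We approximate \eqref{pde} by the explicit conservative scheme
\begin{equation}\label{scheme}
u^{n+1}=\Nc(u^n),\qquad \Nc(u):=u-\sum_{a=1}^dD_a\Fc_a(u),\qquad \Fc_a(u)(x):=F_a\big((u(x+k))_{k\in K}\big).
\end{equation}
The stencil $K\subset\Z^d$ is finite, and $F_a(u,\dots,u)=\nu f_a(u)$ with $\nu=\Delta t/\Delta x$. A \emph{stationary planar discrete shock profile} is a fixed point of $\Nc$ that depends only on $j$ and tends to $u^\pm$ as $j\to\pm\infty$. Such profiles come in families, typically with one parameter, which locates the shock inside a cell.

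\begin{hypo}[Family of profiles]\label{H1}
There is a $\mathcal C^2$ family of such profiles $\ub^\delta$, indexed by $\delta$ near $0$ in $\R^q$, $q\geq1$, and there are $C,\alpha>0$ such that
\[
|\ub^\delta_j-u^\pm|+|\partial_\delta\ub^\delta_j|+|\partial^2_\delta\ub^\delta_j|\leq Ce^{-2\alpha|j|}\qquad\text{for }\pm j\geq0 .
\]
With $V^\delta:=\partial_\delta\ub^\delta$, the map $V:=V^0$ is injective on $\R^q$. The functions $F_a$ are $\mathcal C^2$ on open sets that contain the stencil values of $\ub:=\ub^0$ and of the constants $u^\pm$.
\end{hypo}

We fix a real linear map $\Lambda$, which associates with a sequence a vector of size $q$ depending on finitely many of its values, such that $\Lambda V=I$. By the inverse function theorem, we may change the parameter so that
\begin{equation}\label{normal}
\Lambda(\ub^\delta-\ub)=\delta,\qquad\text{hence}\qquad\Lambda V^\delta=I .
\end{equation}

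\head{Oblique and moving profiles}

This setting contains all rational directions and speeds. Let $\omega\in\Z^d$ be primitive. Consider a solution such that $u^n(x)$ depends only on $n$ and $\omega\cdot x$, and $u^{n+n_0}(x+k_0)=u^n(x)$ for some $n_0\geq1$ and $k_0\in\Z^d$. Complete $\omega$ to a matrix of $GL_d(\Z)$ and change coordinates, so that $j=\omega\cdot x$. Then $u^0$ is a fixed point, independent of $y$, of
\[
u\longmapsto\Nc^{n_0}(u)(\cdot+k_0).
\]
This operator again has the form \eqref{scheme}, because a difference along any lattice vector is a sum of shifted differences $\pm D_a$. The hypotheses of this paper are then to be read for this operator. The inequality \eqref{diss} below is inherited from $\Nc$. Theorem \ref{T1} controls the times that are multiples of $n_0$, and the Lipschitz continuity of $\Nc$ on $\ell^\infty$ controls the others.

\head{Earlier work and aim of the paper}

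In one dimension, Jennings \cite{Jen} proved existence and stability of profiles for monotone scalar schemes. For weak shocks of systems, existence goes back to Majda and Ralston \cite{MR}, and stability was studied in \cite{LX,LY,Mic}. Serre \cite[Open Question 5.3]{Ser} asked whether spectral stability implies nonlinear stability, which would remove the restriction on the amplitude. Godillon \cite{God} and Coeuret \cite{Coe1} described the Green's function of spectrally stable profiles. From this description, Coeuret \cite{Coe2} deduced nonlinear orbital stability for scalar laws and polynomially localized perturbations. That article is our starting point. Coulombel and Faye \cite{CF} treated the scalar Lax--Wendroff scheme in a similar framework.

All these results are one-dimensional. Yet the best known failure of shock capturing, the carbuncle phenomenon \cite{Qui}, is a transverse instability of planar profiles of the Euler equations. In practice it is diagnosed by computing eigenvalues of the linearized scheme \cite{DMG,CMG}. There is no spectral gap on the infinite lattice, and we know of no theorem that turns such spectral information into nonlinear stability for systems in dimension $d\geq2$.

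For \emph{viscous} shocks, such theorems are due to Zumbrun \cite{Zum}, to Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ1}, and to Nguyen \cite{Ngu}. They concern perturbations in $L^1\cap H^s$. See also \cite{HX,NS} for recent work on the Navier--Stokes equations, and \cite{HHV} for planar fronts of lattice reaction-diffusion equations. Our aim is to answer Serre's question in dimension $d\geq2$, under the discrete counterpart of the uniform Evans condition of \cite{Zum,GMWZ1}.

\subsection{The linearized scheme and spectral stability}

Let $L_\delta:=d\Nc(\ub^\delta)$ and $L:=L_0$. Let $L^\pm$ be the linearizations at $u^\pm$. After Fourier transform in $y$, they become operators $L_\delta(\eta)$, $L(\eta)$ and $L^\pm(\eta)$ on $\ell^2(\Z;\C^N)$. Differentiating $\Nc(\ub^\delta)=\ub^\delta$ gives $L_\delta(0)V^\delta=V^\delta$. The symbols of $L^\pm$ satisfy
\[
g^\pm(\xi)=I-i\sum_{a=1}^d\xi_aA_a^\pm+O(|\xi|^2),\qquad A_a^\pm:=\nu\,df_a(u^\pm).
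\]

\begin{hypo}[Non-characteristic shock, dissipative scheme]\label{H2}
The matrices $A_1^\pm$ are invertible. There are symmetric positive definite matrices $S^\pm$ and $c>0$ such that, with $|r|^2_{S^\pm}:=\langle S^\pm r,r\rangle$,
\begin{equation}\label{diss}
|g^\pm(\xi)r|^2_{S^\pm}\leq(1-c|\xi|^2)|r|^2_{S^\pm}\qquad\text{for all }\xi\in[-\pi,\pi]^d,\ r\in\C^N.
\end{equation}
\end{hypo}

The first order terms in \eqref{diss} show that the matrices $S^\pm A_a^\pm$ are symmetric. Conversely, for any symmetrizable system, the modified Lax--Friedrichs scheme satisfies \eqref{diss} under a CFL condition (see Section \ref{sec:verif}).

Spectral stability consists of two conditions. The first excludes unstable and neutral eigenvalues.

\begin{hypo}\label{H3}
If $|z|\geq1$, $\eta\in\T^m$ and $(z,\eta)\neq(1,0)$, then $z$ is not an eigenvalue of $L(\eta)$ on $\ell^2(\Z;\C^N)$.
\end{hypo}

The second concerns the point $(z,\eta)=(1,0)$. For $\zeta=(\tau,\eta)\in\R^d\setminus\{0\}$, set
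\[
\eta\cdot A^\pm:=\sum_{a\geq2}\eta_aA_a^\pm,\qquad H^\pm(\zeta):=-i(A_1^\pm)^{-1}(\tau I+\eta\cdot A^\pm),\qquad \dot L(\eta):=\frac{d}{dt}L(t\eta)\Big|_{t=0}.
\]
We call a subspace $E\subset\C^N$ \emph{outgoing at $\pm\infty$} for $\zeta$ if
\begin{itemize}
\item $E$ is invariant under $H^\pm(\zeta)$;
\item the eigenvalues $\mu$ of the restriction of $H^\pm(\zeta)$ to $E$ satisfy $\pm\operatorname{Re}\mu\leq0$;
\item $\pm\langle S^\pm A_1^\pm r,r\rangle\geq0$ for all $r\in E$.
\end{itemize}
The last condition says that the energy flux points away from the shock.

\begin{hypo}\label{H4}
Let $\zeta=(\tau,\eta)\in\R^d\setminus\{0\}$. Suppose that $\theta\in\C^q$ and $w:\Z\to\C^N$ solve
\begin{equation}\label{inner}
(I-L(0))w+\big(i\tau-\dot L(\eta)\big)V\theta=0 ,
\end{equation}
and that $w$ has limits $w^\pm$ at $\pm\infty$ which lie in subspaces outgoing at $\pm\infty$ for $\zeta$. Then $\theta=0$ and $w\in V\C^q$.
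\end{hypo}

In words, a long wave cannot travel along the shock unless incoming waves drive it. Under the usual structural assumptions, this follows from the nonvanishing of an explicit determinant. Let $n^+$ be the number of positive eigenvalues of $A_1^+$, and $n^-$ the number of negative eigenvalues of $A_1^-$. Define the $N\times q$ matrices
\[
M:=\sum_{j\in\Z}V_j,\qquad G_a:=\sum_{j\in\Z}\big(d\Fc_a(\ub)V\big)_j\quad(a\geq2).
\]

\begin{prop}\label{P1}
Assume Hypotheses \ref{H1} and \ref{H2}. Assume that the eigenvalues of $\sum_a\xi_aA_a^\pm$ have constant multiplicities for $\xi\neq0$, and that $n^-+n^++q=N$ (for $q=1$, this is the Lax condition).

Then, for each $\zeta$, there is a largest subspace $E^\pm(\zeta)$ outgoing at $\pm\infty$. It has dimension $n^\pm$, and it is the limit as $\epsilon\to0^+$ of the stable subspace of $\pm(H^\pm(\zeta)-\epsilon(A_1^\pm)^{-1})$. Moreover, Hypothesis \ref{H4} holds if the two following conditions are met.
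\begin{enumerate}
\item[(a)] Every solution of $L(0)w=w$ that tends to $0$ at $\pm\infty$ belongs to $V\C^q$.
\item[(b)] $\det\big(A_1^-E^-(\zeta),\,A_1^+E^+(\zeta),\,\tau M+\sum_{a\geq2}\eta_aG_a\big)\neq0$ for all $\zeta\in\R^d\setminus\{0\}$.
\end{enumerate}
\end{prop}

These are the discrete versions of transversality and of the uniform Lopatinskii condition, which govern the low frequencies of viscous shocks \cite{ZS}. Majda's determinant \cite{Maj} has the jumps of $u$ and $\nu f_a(u)$ in place of $M$ and $G_a$. Condition (b) is different: it depends on the scheme and on the position of the shock in the cell. In one dimension, this effect is known from \cite{BGS}.

\subsection{Linear stability estimate}

For $w\in\ell^2(\Z;\C^N)$, $\psi\in\C^q$ and $\eta\in\T^m$, we define
\begin{gather*}
\tn w_\eta^2:=|w_0|^2+\|Dw\|^2+|\eta|^2\|w\|^2,\qquad \tn R_{\eta,*}:=\sup_{\tn w_\eta\leq1}|\langle R,w\rangle|,\\
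\mathrm e_\eta(w,\psi):=\|w\|^2+|\eta||\psi|^2,\qquad \mathrm d_\eta(w,\psi):=\tn w^2_\eta+|\eta|^2|\psi|^2 .
\end{gather*}
We split a solution of $v^{n+1}=L_\delta(\eta)v^n+R^n$ into a displacement of the front and a remainder, $v^n=V^\delta\psi^n+w^n$ with $\psi^n:=\Lambda v^n$. The equation becomes
\begin{equation}\label{lin}
w^{n+1}+V^\delta(\psi^{n+1}-\psi^n)=L_\delta(\eta)w^n+(L_\delta(\eta)-I)V^\delta\psi^n+R^n,\qquad\Lambda w^n=\Lambda w^{n+1}=0 .
\end{equation}

\begin{prop}\label{P2}
Under Hypotheses \ref{H1}--\ref{H4}, there are $\delta_1,C_1>0$ with the following property. If $|\delta|\leq\delta_1$, $\eta\in\T^m\setminus\{0\}$, and $w^n,R^n\in\ell^2(\Z;\C^N)$, $\psi^n\in\C^q$ satisfy \eqref{lin} for $0\leq n<n_1$, then
\begin{equation}\label{linest}
\mathrm e_\eta(w^{n_1},\psi^{n_1})+\sum_{n<n_1}\mathrm d_\eta(w^n,\psi^n)\leq C_1\Big(\mathrm e_\eta(w^0,\psi^0)+\sum_{n<n_1}\tn{R^n}^2_{\eta,*}\Big).
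\end{equation}
\end{prop}

This is as strong as the energy estimate near a constant state, and it also controls $w$ on the shock through the term $|w_0|^2$. The dual norm accepts both sources in divergence form and sources localized near the shock. The nonlinear scheme produces only these two kinds.

\subsection{Main results}

\begin{theorem}\label{T1}
Assume Hypotheses \ref{H1}--\ref{H4}. Let $1<p\leq2$, with $p<2$ if $d=2$, and set
\[
\sigma:=(d-1)\Big(\frac1p-\frac12\Big).
\]
There are $\varepsilon,C_0>0$ such that the following holds whenever $|\delta|\leq\delta_1$ and $\|h\|_{\ell^{2,p}}\leq\varepsilon$. The solution of \eqref{scheme} with $u^0=\ub^\delta+h$ is defined for all $n$, and can be written
\[
u^n(j,y)=\ub_j^{\,\delta+\psi^n(y)}+w^n(j,y),
\]
where, for all $n\geq0$,
\begin{gather}
\|u^n-\ub^\delta\|_{\ell^\infty}\leq C_0\|h\|_{\ell^{2,p}},\qquad \|w^n\|_{\ell^2}+\|\psi^n\|_{\dot H^{1/2}}\leq\frac{C_0}{(1+n)^{\sigma/2}}\|h\|_{\ell^{2,p}},\label{main1}\\
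\sum_{n\geq0}\Big(\|\nabla w^n\|^2_{\ell^2}+\|w^n(0,\cdot)\|^2_{\ell^2}+\|\nabla_y\psi^n\|_{\ell^2}^2\Big)\leq C_0^2\|h\|^2_{\ell^{2,p}}.\label{main2}
\end{gather}
Moreover, $\|w^n\|_{\ell^2}+\|u^n-\ub^\delta\|_{\ell^\infty}\to0$ as $n\to+\infty$.
\end{theorem}

Since $\|h\|_{\ell^{2,p}}\leq\|h\|_{\ell^p(\Z^d)}$, the theorem applies to small perturbations in $\ell^p(\Z^d)$. As $p\to1$, the exponent $\sigma/2$ approaches the exponent $(d-1)/4$ of the viscous theory \cite{Zum}.

Our second result makes no spectral assumption. Consider the Euler equations of an ideal gas with adiabatic exponent $\gamma>1$, velocity $\vv$, pressure $\pp$ and sound speed $\cc$. A stationary shock crossed from left to right satisfies
\[
\vv_1^->\cc^-,\qquad0<\vv_1^+<\cc^+,\qquad\vv_a^-=\vv_a^+=:\vv_a\quad(a\geq2).
\]
The Rusanov flux with coefficient $\beta_a$ is $\frac12(f_a(u)+f_a(u'))-\frac{\beta_a}2(u'-u)$.

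\begin{theorem}\label{T2}
Fix $d\geq2$ and such a shock, with any Mach number. Use Godunov's flux in direction $1$. In each direction $a\geq2$, use either a Rusanov flux with a constant $\beta_a>0$ or, if $\vv_a\notin\{0,\pm\cc^-,\pm\cc^+\}$, Godunov's flux. Fix $\nu>0$ small enough.

Let $U\neq u^+$ be the left state of a $1$-shock with right state $u^+$. If $U$ is close enough to $u^+$, then
\[
(\dots,u^-,u^-,U,u^+,u^+,\dots)
\]
is a stationary planar profile, and all conclusions of Theorem \ref{T1} hold for it, with $\varepsilon$ depending on $U$.
\end{theorem}

For a generic tangential velocity, this covers the unmodified Godunov scheme. Some restriction on $U$ is to be expected, since Godunov profiles of strong shocks can be unstable already in one dimension \cite{BGS}. The influence of the intermediate state on the carbuncle was observed numerically in \cite{CMG}.

\head{Scope, limitations and origin of the ideas}

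\begin{itemize}
\item Theorem \ref{T1} puts no restriction on the amplitude or the type of the shock, nor on the mass of $h$. If $d\geq3$, it needs no localization beyond $\ell^2$. It assumes nothing on multiplicities or glancing sets, in contrast with \cite{Zum,GMWZ1,Ngu}. The coefficients of the linearized scheme need not commute, and the extreme ones need not be invertible, in contrast with \cite{Coe1}.
\item Condition \eqref{diss} restricts us to first order accurate schemes. We do not treat irrational directions or speeds. Hypothesis \ref{H4} is a \emph{uniform} stability condition. Like Majda's, it is not meant for scalar laws, for which the determinant in (b) always has zeros. Theorem \ref{T1} therefore complements \cite{Coe2} and does not contain it. The case $d=p=2$ is excluded because the $\dot H^{1/2}(\Z)$ norm does not control the maximum of the front.
\item Closing a nonlinear argument with time-integrated resolvent bounds is an idea of Kreiss and Kreiss \cite{KK}. Treating the front as an unknown, fixed by an extra linear condition, follows \cite{GMWZ3}. Comparison with an auxiliary dissipative problem is used for hyperbolic boundary value problems in \cite{GMWZ2,CG}. Here it is combined with a factorization of the symbol and a compactness argument, which replace the Evans function and Kreiss symmetrizers.
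\end{itemize}

\subsection{Outline}

Section \ref{sec:God} deduces Theorem \ref{T2} from Theorem \ref{T1}. Section \ref{sec:NL} proves Theorem \ref{T1}, assuming Proposition \ref{P2}. That proposition is proved in Section \ref{sec:Lin}. The Appendix contains the proof of Proposition \ref{P1}, which is not used elsewhere.

\section{A concrete case: Godunov's scheme for gas dynamics}\label{sec:God}

\subsection{The profiles and a smooth auxiliary scheme}

Let $\Gc_a(u,u')$ be Godunov's flux in direction $a$. For a diagonalizable matrix $A$ with real spectrum, we write $A=A_>+A_<$ for the parts carried by the positive and negative eigenvalues, and $|A|:=A_>-A_<$. We use two classical facts on the Riemann problem.
\begin{enumerate}
\item[(G1)] If $df_a(u)$ is invertible, then near $(u,u)$ the flux $\Gc_a$ is the value of $f_a$ at the constant state that separates the left-going from the right-going waves. By Lax's construction \cite{Lax}, it is $\mathcal C^2$ there. Its differential at $(u,u)$ is $(v,v')\mapsto df_a(u)_>v+df_a(u)_<v'$.
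\item[(G2)] There is a function $\varphi(\pp;u)$, increasing in $\pp$ and vanishing at $\pp=\pp(u)$, with the following properties \cite[Chapter 4]{Tor}. The state of pressure $\pp$ joined to the left state $u$ by a $1$-wave has normal velocity $\vv_1(u)-\varphi(\pp;u)$. The intermediate pressure of the Riemann problem $(u,u')$ is the root of
\begin{equation}\label{star}
\pp\longmapsto\varphi(\pp;u)+\varphi(\pp;u')+\vv_1(u')-\vv_1(u).
\end{equation}
The speed of a $1$-shock with left state $u$ is a strictly decreasing function of the pressure behind it.
\end{enumerate}

Let $U(\delta)$ be the $\mathcal C^2$ curve of left states joined to $u^+$ by a $1$-wave, with $U(0)=u^+$. We orient it so that the pressure decreases with $\delta$; shocks then correspond to $\delta>0$. The vector $\mathbf r:=U'(0)$ spans the eigenspace of $df_1(u^+)$ for its only negative eigenvalue $\vv_1^+-\cc^+$. Set
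\[
\ub^\delta_j:=u^-\ \ (j<0),\qquad\ub^\delta_0:=U(\delta),\qquad\ub_j^\delta:=u^+\ \ (j>0).
\]
Godunov's flux is not smooth at $(u^-,u^+)$. We therefore introduce an \emph{auxiliary scheme}, in which $\Gc_1(u,u')$ is replaced by $f_1(u)$ for $(u,u')$ near $(u^-,u^+)$. Nothing else is changed.

We have $\Gc_1(U(\delta),u^+)=f_1(u^+)=f_1(u^-)$, because this Riemann problem has a single, left-going wave. Hence each $\ub^\delta$ is a fixed point of the auxiliary scheme. By (G1), that scheme satisfies Hypothesis \ref{H1} with $q=1$. We have $V_0=\mathbf r$ and $V_j=0$ for $j\neq0$. The normalization \eqref{normal} does not change the sign of $\delta$.

\begin{lemma}\label{L:agree}
For each small $\delta>0$, the auxiliary scheme coincides with the original scheme on an $\ell^\infty$ neighborhood of $\ub^\delta$.
\end{lemma}

\begin{proof}
We evaluate the function \eqref{star} for the pair $(u^-,U(\delta))$ at $\pp^+$. By (G2),
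\[
\varphi(\pp^+;u^-)=\vv_1^--\vv_1^+,\qquad\vv_1(U(\delta))-\vv_1^+=\varphi(\pp^+;U(\delta)).
\]
The value is thus $2\varphi(\pp^+;U(\delta))>0$. So the intermediate pressure is smaller than $\pp^+$, and it tends to $\pp^+>\pp^-$ as $\delta\to0$. The $1$-wave is therefore a shock with positive speed. The other waves have speeds close to $\vv_1^+$ and $\vv_1^++\cc^+$. All speeds remain positive for $(u,u')$ near $(u^-,U(\delta))$, and there $\Gc_1(u,u')=f_1(u)$.
\end{proof}

\subsection{Verification of the hypotheses for the auxiliary scheme}\label{sec:verif}

\head{Hypothesis \ref{H2}}

At each end state, we use as coordinates $r_0,\dots,r_{d+1}$ the perturbations of the pressure (divided by the density and by $\cc$), of the velocity and of the entropy. We choose $S^\pm$ so that the corresponding basis $\epsilon_0,\dots,\epsilon_{d+1}$ is orthonormal. Then
\begin{equation}\label{euler}
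df_a=\vv_aI+\cc\,(\epsilon_0\otimes\epsilon_a+\epsilon_a\otimes\epsilon_0)
\end{equation}
is symmetric, and $g^\pm=I-\nu Y^\pm$ with
\[
Y^\pm(\xi)=\sum_{a=1}^d\Big(i\sin\xi_a\;df_a(u^\pm)+(1-\cos\xi_a)\,W_a^\pm\Big).
\]
Here $W_a^\pm$ is $|df_a(u^\pm)|$ or $\beta_aI$, so it is positive definite. Thus $\operatorname{Re}\langle Y^\pm r,r\rangle\geq c|\xi|^2|r|^2$ and $|Y^\pm r|\leq C|\xi||r|$. It follows that $|g^\pm r|^2\leq(1-(2c\nu-C^2\nu^2)|\xi|^2)|r|^2$, which is \eqref{diss} for small $\nu$.

\head{Hypothesis \ref{H3}}

Write $A:=A_1^+$. For $j<0$ we have $(L(\eta)v)_j=(L^-(\eta)v)_j$, and this involves only $v_j$ and $v_{j-1}$. For $j\geq0$,
\begin{equation}\label{godlin}
(L(\eta)v)_j=g^+(0,\eta)v_j-\phi_j+\phi_{j-1},\qquad\phi_{-1}:=A_1^-v_{-1},\quad\phi_j:=A_>v_j+A_<v_{j+1}\ \ (j\geq0).
\end{equation}
By \eqref{diss} and Plancherel's theorem, $L^\pm(\eta)$ strictly decreases the $S^\pm$-norm of every nonzero element of $\ell^2$.

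Let $L(\eta)v=zv$ with $v\in\ell^2$, $|z|\geq1$ and $(z,\eta)\neq(1,0)$. The sequence $v':=\mathbf 1_{j<0}v$ satisfies $zv'=\mathbf 1_{j<0}L^-(\eta)v'$, so it vanishes. In particular $\phi_{-1}=0$.

We now integrate, as in \cite{Goo}. Set $\Omega_j:=\sum_{j'\leq j}v_{j'}$. Summing \eqref{godlin} gives
\[
(z-g^+(0,\eta))\,\Omega_j+\phi_j=0\qquad(j\geq0).
\]
The matrix $z-g^+(0,\eta)$ is invertible, so $\Omega\in\ell^2$. Since $\phi_j=A_>(\Omega_j-\Omega_{j-1})+A_<(\Omega_{j+1}-\Omega_j)$, the same identity reads $z\Omega=\mathbf 1_{j\geq0}L^+(\eta)\Omega$. Hence $\Omega=0$ and $v=0$.

\head{Hypothesis \ref{H4}}

Let $(w,\theta)$ be as in Hypothesis \ref{H4}, and set $H:=H^+(\zeta)$. All eigenvalues of $A_1^-$ are positive, so $w^-=0$. For $j<0$, equation \eqref{inner} says that $w_j=w_{j-1}$. Thus $w_j=0$ for $j<0$. For $j\geq0$, summing \eqref{inner} then gives
\begin{equation}\label{godflux}
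A_>w_j+A_<w_{j+1}=-i\theta(\tau+\eta\cdot A^+)\mathbf r .
\end{equation}
Letting $j\to+\infty$, we find $w^+=\theta H\mathbf r$.

We claim that no subspace $E$ outgoing at $+\infty$ contains $H\mathbf r$. Put $[r,r']:=\langle Ar,r'\rangle$. The kernel of $H$ is trivial if $\eta=0$. Otherwise it is trivial or an eigenspace of $\eta\cdot A^+$. By \eqref{euler}, an eigenvector $r$ of $\eta\cdot A^+$ has $r_0=0$ or $r_1=0$, so that $[r,r]=\nu\vv_1^+|r|^2>0$. The form is thus positive definite on $\ker H$.

Since $AH$ is skew-Hermitian, $\ker H$ and $\operatorname{ran}H$ are orthogonal for $[\cdot,\cdot]$. They are therefore complementary, and $H$ is bijective on $\operatorname{ran}H$ and on its invariant subspace $E\cap\operatorname{ran}H$. Write $\mathbf r=r'+r''$ with $r'\in\ker H$ and $r''\in\operatorname{ran}H$. If $H\mathbf r=Hr''$ belonged to $E$, then $r''$ would too, and
\[
[\mathbf r,\mathbf r]=[r',r']+[r'',r'']\geq0 .
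\]
But $[\mathbf r,\mathbf r]=\nu(\vv_1^+-\cc^+)|\mathbf r|^2<0$. This proves the claim.

Hence $\theta=0$. Now \eqref{godflux} gives $A_>w_j=A_<w_{j+1}=0$ for $j\geq0$. So $w_j=0$ for $j\geq1$ and $w_0\in\C\mathbf r$, which means that $w\in V\C$.

\subsection{Proof of Theorem \ref{T2}}

Theorem \ref{T1} applies to the auxiliary scheme for $|\delta|\leq\delta_1$. Fix a small $\delta>0$. By the first bound in \eqref{main1}, if $h$ is small enough, the solution stays for all times in the neighborhood given by Lemma \ref{L:agree}. It is therefore the solution of the original scheme. \qed

\section{Nonlinear stability}\label{sec:NL}

In this section we take Proposition \ref{P2} for granted and prove Theorem \ref{T1}. All constants are uniform for $|\delta|\leq\delta_1$.

\subsection{Preliminaries}

\subsubsection*{Three inequalities on the lattice}

We have $0\leq\sigma<m/2$. Define $\overline p\in(2,+\infty]$ by $1/\overline p=\sigma/m$, so that $1/p=1/2+1/\overline p$. For $f\in\ell^2(\Z^m)$,
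\begin{equation}\label{sob}
\|f\|_{\dot H^{-\sigma}}\lesssim\|f\|_{\ell^p},\qquad\|f\|_{\ell^\infty}\leq\|f\|_{\ell^{\overline p}}\lesssim\|f\|_{\dot H^{1/2-\sigma}}.
\end{equation}
The first inequality is the Sobolev embedding $L^p(\R^m)\subset\dot H^{-\sigma}(\R^m)$, applied to the piecewise constant extension of $f$. If $\sigma>0$, the same inequality for the exponent conjugate to $\overline p$ gives, by duality, $\|f\|_{\ell^{\overline p}}\lesssim\|f\|_{\dot H^{m/2-\sigma}}$. The second inequality follows because $\eta$ is bounded. If $\sigma=0$, then $m\geq2$ and $|\eta|^{-1/2}\in L^2(\T^m)$, so it follows from the Cauchy--Schwarz inequality.

Finally, square summable sequences on $\Z$ with values in a Hilbert space satisfy
\begin{equation}\label{agmon}
\sup_j|f_j|^2\leq2\|f\|_{\ell^2}\|Df\|_{\ell^2}.
\end{equation}

\subsubsection*{Decomposition of the solution}

Let $\Uc[\psi](j,y):=\ub_j^{\,\delta+\psi(y)}$. As long as $u^n$ is close to $\ub^\delta$ in $\ell^\infty$, we set
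\[
\psi^n(y):=\Lambda\big(u^n(\cdot,y)-\ub^\delta\big),\qquad\Uc^n:=\Uc[\psi^n],\qquad w^n:=u^n-\Uc^n .
\]
By \eqref{normal}, $\Lambda w^n(\cdot,y)=0$. For $s\in\{0,\sigma\}$, define
\[
\Ec^n_s:=\int\frac{\mathrm e_\eta(\hat w^n,\hat\psi^n)}{|\eta|^{2s}}\,d\eta,\qquad\Dc^n_s:=\int\frac{\mathrm d_\eta(\hat w^n,\hat\psi^n)}{|\eta|^{2s}}\,d\eta,\qquad\Rc_s(R):=\int\frac{\tn{\hat R}^2_{\eta,*}}{|\eta|^{2s}}\,d\eta .
\]
Since $\eta$ is bounded, $\Dc_0^n\lesssim\Dc_s^n\lesssim\Ec_s^n\lesssim\Ec_\sigma^n$. Moreover $\Ec^n_0=\|w^n\|^2_{\ell^2}+\|\psi^n\|^2_{\dot H^{1/2}}$, and $\Dc^n_0$ is comparable to the $n$-th term of the series in \eqref{main2}. By \eqref{sob},
\begin{equation}\label{sup}
\|u^n-\ub^\delta\|_{\ell^\infty}+\|\psi^n\|_{\ell^{\overline p}}\lesssim(\Ec_\sigma^n)^{1/2}.
\end{equation}
At time $0$, we have $\|\psi^0\|_{\ell^p}+\|w^0\|_{\ell^{2,p}}\lesssim\|h\|_{\ell^{2,p}}$, hence
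\begin{equation}\label{init}
\Ec_\sigma^0\lesssim\|h\|^2_{\ell^{2,p}} .
\end{equation}

We also use two weighted norms on $\Z$, which are dual to each other:
\[
\|w\|_\loc:=\|e^{-\alpha|j|}w\|,\qquad\|b\|_\ex:=\|e^{\alpha|j|}b\|.
\]
The Cauchy--Schwarz inequality gives $|w_j|\leq(1+|j|^{1/2})\tn w_\eta$. Together with a summation by parts, this yields, uniformly in $\eta$,
\begin{equation}\label{dual}
\|w\|_\loc\lesssim\tn w_\eta,\qquad\tn b_{\eta,*}\lesssim\|b\|_\ex,\qquad\tn{DQ}_{\eta,*}+|\eta|\,\tn Q_{\eta,*}\lesssim\|Q\| .
\end{equation}

\subsubsection*{The nonlinear terms}

\begin{lemma}\label{L:NL}
There are $\varepsilon_0,C_2>0$ with the following property. If $w^n,\psi^n\in\ell^2$ and $\Ec^n_\sigma\leq\varepsilon_0^2$, then $u^{n+1}$, $w^{n+1}$ and $\psi^{n+1}$ are well defined, and the last two belong to $\ell^2$. The Fourier transforms satisfy \eqref{lin} for almost every $\eta$, with a source $\hat R^n$ such that
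\[
\Rc_s(R^n)\leq C_2\,\Ec^n_\sigma\,\Dc^n_s\qquad\text{for }s\in\{0,\sigma\}.
\]
\end{lemma}

\begin{proof}
By \eqref{sup}, $u^n$ is uniformly close to $\ub^\delta$. So $u^{n+1}$ is defined and is also uniformly close to $\ub^\delta$. We write $f^\sharp(x)$ for the maximum of $|f|$ over the points within a fixed large distance of $x$.

\emph{Motion of the front.} By \eqref{normal}, $\psi^{n+1}-\psi^n=\Lambda\big(\Nc(\Uc^n+w^n)-\Uc^n\big)$. The quantity $\Nc(\Uc[\psi])-\Uc[\psi]$ vanishes wherever $\psi$ is constant on the stencil. Therefore
\[
|\psi^{n+1}-\psi^n|\lesssim(w^n)^\sharp(0,\cdot)+(\nabla_y\psi^n)^\sharp .
\]
With \eqref{sup} and \eqref{dual}, we obtain
\begin{equation}\label{front}
\|\psi^{n+1}-\psi^n\|_{\ell^2}^2\lesssim\Dc_0^n,\qquad\|\psi^{n+1}\|_{\ell^{\overline p}}^2\lesssim\Ec_\sigma^n .
\end{equation}

\emph{The source.} The equation $\Uc^{n+1}+w^{n+1}=\Nc(\Uc^n+w^n)$ is the system \eqref{lin}, written in the variable $y$, with
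\[
R^n=-\sum_{a=1}^dD_aQ_a+b_1+b_2+b_3,
\]
where
\begin{align*}
Q_a&:=\Fc_a(\Uc^n+w^n)-\Fc_a(\Uc^n)-d\Fc_a(\Uc^n)w^n,&b_1&:=(d\Nc(\Uc^n)-L_\delta)w^n,\\
b_2&:=\Nc(\Uc^n)-\Uc^n-(L_\delta-I)V^\delta\psi^n,&b_3&:=V^\delta(\psi^{n+1}-\psi^n)-(\Uc^{n+1}-\Uc^n).
\end{align*}
Taylor's formula and Hypothesis \ref{H1} give $|Q_a|\lesssim((w^n)^\sharp)^2$ and
\[
|b_1|\lesssim e^{-2\alpha|j|}(\psi^n)^\sharp(w^n)^\sharp,\qquad|b_3|\lesssim e^{-2\alpha|j|}(|\psi^n|+|\psi^{n+1}|)\,|\psi^{n+1}-\psi^n| .
\]
The term $b_2(j,y)$ is a $\mathcal C^2$ function of finitely many values $\psi^n(y+y')$. Its differential vanishes at $0$, and its second derivatives are $O(e^{-2\alpha|j|})$. It also vanishes when all these values are equal, because $\Nc(\ub^{\delta'})=\ub^{\delta'}$ and $L_\delta(0)V^\delta=V^\delta$. The mean value inequality then gives
\[
|b_2|\lesssim e^{-2\alpha|j|}(\psi^n)^\sharp(\nabla_y\psi^n)^\sharp .
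\]
In particular, $R^n$ and $w^{n+1}$ belong to $\ell^2$.

\emph{Estimates.} Let $b:=b_1+b_2+b_3$, $p_0:=2$ and $p_\sigma:=p$. By \eqref{dual} and \eqref{sob},
\[
\Rc_s(R^n)\lesssim\big\||w^n|^2\big\|_{\ell^{2,p_s}}^2+\|e^{\alpha|j|}b\|^2_{\ell^{2,p}} .
\]
H\"older's inequality in $y$, with \eqref{sup}, \eqref{dual} and \eqref{front}, bounds the last term by $C\Ec^n_\sigma\Dc^n_0$. For the first term, we use
\[
\big\||w^n|^2\big\|_{\ell^{2,2}}\leq\|w^n\|_{\ell^{\infty,2}}\|w^n\|_{\ell^{2,\infty}},\qquad\big\||w^n|^2\big\|_{\ell^{2,p}}\leq\|w^n\|_{\ell^{\infty,2}}\|w^n\|_{\ell^{2,\overline p}} .
\]
Inequality \eqref{agmon}, applied in $j$ and in $y_2$, gives
\[
\|w^n\|^4_{\ell^{\infty,2}}+\|w^n\|^4_{\ell^{2,\infty}}\lesssim\Ec_0^n\Dc_0^n .
\]
By \eqref{sob} and the Cauchy--Schwarz inequality,
\[
\|w^n\|^4_{\ell^{2,\overline p}}\lesssim\Big(\int|\eta|^{1-2\sigma}\|\hat w^n\|^2d\eta\Big)^2\leq\Ec^n_\sigma\Dc^n_\sigma .
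\]
Hence $\||w^n|^2\|^2_{\ell^{2,p_s}}\lesssim\Ec^n_s\Dc_s^n$ for both values of $s$.
\end{proof}

\subsection{Choice of the constants and induction}

We may assume that $C_1\geq1$. We decrease $\varepsilon_0$ so that $C_1C_2\varepsilon_0^2\leq1/2$. Using \eqref{init}, we choose $\varepsilon$ so that $C_1\Ec^0_\sigma\leq\varepsilon_0^2$.

Let $n_1\geq1$, and assume that $\Ec^n_\sigma\leq\varepsilon_0^2$ for all $n<n_1$. This is true for $n_1=1$. We apply Proposition \ref{P2} between the times $n_0<n_1$ and $n_1$, multiply by $|\eta|^{-2s}$ and integrate. By Lemma \ref{L:NL},
\[
\Ec_s^{n_1}+\sum_{n=n_0}^{n_1-1}\Dc^n_s\leq C_1\Ec^{n_0}_s+C_1C_2\varepsilon_0^2\sum_{n=n_0}^{n_1-1}\Dc^n_s .
\]
The sum is finite and can be absorbed, which gives
\begin{equation}\label{global}
\Ec_s^{n_1}+\frac12\sum_{n=n_0}^{n_1-1}\Dc^n_s\leq C_1\Ec^{n_0}_s,\qquad s\in\{0,\sigma\}.
\end{equation}
Taking $n_0=0$ and $s=\sigma$, we get $\Ec_\sigma^{n_1}\leq\varepsilon_0^2$, and the induction continues. So the solution is global and \eqref{global} holds for all $n_0<n_1$. With \eqref{sup} and \eqref{init}, this proves \eqref{main2} and the first bound in \eqref{main1}.

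\subsection{Decay}

We use Fourier splitting, as in \cite{Sch}. Since $\mathrm e_\eta\lesssim|\eta|^{-2}\mathrm d_\eta$, separating $|\eta|\leq\rho$ from $|\eta|>\rho$ gives
\[
\Ec_0^n\lesssim\rho^{2\sigma}\Ec^n_\sigma+\rho^{-2}\Dc_0^n\qquad\text{for all }\rho>0 .
\]
By \eqref{global}, for $n\geq1$,
\[
n\,\Ec_0^{2n}\lesssim\sum_{n'=n}^{2n-1}\Ec_0^{n'}\lesssim n\rho^{2\sigma}\Ec^0_\sigma+\rho^{-2}\Ec_0^n .
\]
We take $\rho^2=\kappa/n$ with a large constant $\kappa$, and obtain
\[
\Ec_0^{2n}\leq Cn^{-\sigma}\Ec_\sigma^0+2^{-\sigma-1}\Ec_0^n .
\]
It follows that $n^\sigma\Ec_0^n\lesssim\Ec^0_\sigma$ when $n$ is a power of $2$. By \eqref{global}, this holds for all $n$, which is the second bound in \eqref{main1}.

It remains to prove convergence. Let
\[
J(\eta):=\mathrm e_\eta(\hat w^0,\hat\psi^0)+\sum_{n\geq0}\tn{\hat R^n}^2_{\eta,*}.
\]
By Lemma \ref{L:NL} and \eqref{global}, the function $|\eta|^{-2\sigma}J(\eta)$ is integrable. For almost every $\eta$, Proposition \ref{P2} shows that $\mathrm e_\eta(\hat w^n,\hat\psi^n)\leq C_1J(\eta)$ and that $\mathrm d_\eta(\hat w^n,\hat\psi^n)$ is summable in $n$. Hence $\mathrm e_\eta(\hat w^n,\hat\psi^n)\to0$. By dominated convergence, $\Ec^n_\sigma\to0$. In view of \eqref{sup}, Theorem \ref{T1} is proved. \qed

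\section{Estimates for the linearized scheme}\label{sec:Lin}

We now prove Proposition \ref{P2}. We compare $L(\eta)$ with an operator that dissipates the norm $\tn\cdot_\eta$. The difference is localized near the shock, so a resolvent estimate is needed only for localized sources. We prove that estimate by compactness.

\subsection{A dissipative reference operator}

Let $\Pi^\pm$ be the multiplication by $\mathbf 1_{\pm j>0}$. Define
\[
L^\flat(\eta):=\Pi^+L^+(\eta)\Pi^++\Pi^-L^-(\eta)\Pi^-,\qquad B(\eta):=L(\eta)-L^\flat(\eta).
\]
The operator $B(\eta)$ has a finite stencil and coefficients $O(e^{-2\alpha|j|})$. It is thus compact on $\ell^2$, and
\begin{equation}\label{Bloc}
\|B(\eta)w\|_\ex\lesssim\|w\|_\loc .
\end{equation}
Let $S_j:=S^+$ for $j\geq0$ and $S_j:=S^-$ for $j<0$, and set $\|w\|_S^2:=\sum_j\langle S_jw_j,w_j\rangle$.

\begin{lemma}\label{L:energy}
There are $C,c>0$ such that, for all $\eta\in\T^m$ and $w,R\in\ell^2$,
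\begin{equation}\label{energy}
\|L^\flat(\eta)w+R\|_S^2\leq\|w\|_S^2-c\tn w_\eta^2+C\tn R_{\eta,*}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{diss} and Plancherel's theorem to $\Pi^+w$ and $\Pi^-w$:
\[
\|L^\flat(\eta)w\|_S^2\leq\|w\|_S^2-|w_0|^2_{S^+}-c\sum_\pm\big(\|D\Pi^\pm w\|^2+|\eta|^2\|\Pi^\pm w\|^2\big)\leq\|w\|_S^2-c'\tn w_\eta^2 .
\]
The shifts and the projections $\Pi^\pm$ are bounded for $\tn\cdot_\eta$, uniformly in $\eta$. Hence so is $SL^\flat(\eta)$, and
\[
|\langle R,SL^\flat(\eta)w\rangle|\lesssim\tn R_{\eta,*}\tn w_\eta .
\]
Finally, $\tn\cdot_\eta\lesssim\|\cdot\|$ implies $\|R\|\lesssim\tn R_{\eta,*}$. We expand the square and use Young's inequality.
\end{proof}

\subsection{Low frequency limits are outgoing}

\begin{lemma}\label{L:far}
Let $|z_k|=1$ and $\eta_k\in\T^m$ be such that
\begin{equation}\label{seq}
0<\rho_k:=|z_k-1|+|\eta_k|\to0,\qquad\rho_k^{-1}(z_k-1,\eta_k)\to(i\tau,\eta).
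\end{equation}
Fix a sign $\pm$. Let $u_k\in\ell^2(\Z;\C^N)$ satisfy $\Pi^\pm u_k=u_k$ and converge pointwise to $u$. Assume that
\[
\sup_k\|(z_k-L^\pm(\eta_k))u_k\|_\ex<+\infty .
\]
Then $u_j$ has a limit as $j\to\pm\infty$. This limit lies in a subspace outgoing at $\pm\infty$ for $\zeta=(\tau,\eta)$.
\end{lemma}

\begin{proof}
The reflection $j\mapsto-j$ changes the signs of $A_1^\pm$ and $H^\pm$ and preserves \eqref{diss}. It is therefore enough to treat the sign $+$.

\emph{Step 1: factorization of the symbol.} For $(z,\eta')$ near $(1,0)$, write
\[
z-L^+(\eta')=\sum_{|l|\leq l_0}a_l(z,\eta')T^l .
\]
The expansion of $g^+$ at $0$ shows that
\[
\sum_la_l(z,\eta')=(z-1)+i\eta'\cdot A^++O(|\eta'|^2),\qquad\sum_ll\,a_l(1,0)=A_1^+ .
\]
Consider the matrix equation $\sum_la_l(z,\eta')X^l=0$. It is solved by $X=I$ at $(1,0)$, where its differential with respect to $X$ is left multiplication by the invertible matrix $A_1^+$. The implicit function theorem provides a smooth solution $X(z,\eta')$. The matrices $X_k:=X(z_k,\eta_k)$ satisfy
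\begin{equation}\label{XH}
\rho_k^{-1}(X_k-I)\to H^+(\zeta).
\end{equation}
Each $\kappa^lI-X^l$ is divisible by $I-\kappa^{-1}X$. Therefore
\[
\sum_la_l\kappa^l=\sum_la_l(\kappa^lI-X^l)=\Psi(\kappa;z,\eta')(I-\kappa^{-1}X),
\]
where $\Psi$ is a Laurent polynomial in $\kappa$ whose coefficients are continuous in $(z,\eta')$.

At $(z,\eta')=(1,0)$, we have $\Psi(1)=A_1^+$ and $(1-e^{-i\xi_1})\Psi(e^{i\xi_1})=I-g^+(\xi_1,0)$. By Hypothesis \ref{H2}, $\Psi$ is then invertible on the unit circle. It remains invertible on a fixed annulus for $(z,\eta')$ near $(1,0)$. So, for large $k$, the operator $\Psi(T;z_k,\eta_k)$ is invertible on $\ell^2$. Its inverse is the convolution with a kernel that decays exponentially, uniformly in $k$.

\emph{Step 2: the behavior of $u_k$ for $j>0$.} By Step 1, there is $\alpha'>0$ such that
\[
s_{k,j}:=u_{k,j}-X_ku_{k,j-1}=O(e^{-\alpha'|j|}),
\]
uniformly in $k$. For large $k$, the norm of $X_k^{-1}$ is at most $e^{\alpha'/2}$. The vectors $c_k:=\sum_{j\geq1}X_k^{-j}s_{k,j}$ are then bounded. Since $u_{k,0}=0$,
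\begin{equation}\label{asy}
u_{k,j}=X_k^jc_k-\sum_{j'>j}X_k^{j-j'}s_{k,j'}=X_k^jc_k+O(e^{-\alpha'j})\qquad(j\geq0).
\end{equation}
As $u_k\in\ell^2$, the vector $c_k$ belongs to the sum $E_k$ of the generalized eigenspaces of $X_k$ for the eigenvalues of modulus less than $1$.

Along a subsequence, $c_k\to c_\infty$ and $E_k\to E$ in a Grassmannian, with $c_\infty\in E$. Letting $k\to\infty$ in \eqref{asy} gives $u_j=c_\infty+O(e^{-\alpha'j})$. By \eqref{XH}, $E$ is invariant under $H^+(\zeta)$. The eigenvalues of $\rho_k^{-1}(X_k-I)$ on $E_k$ have negative real parts, so those of $H^+(\zeta)$ on $E$ have nonpositive real parts.

\emph{Step 3: the sign of the flux.} Let $r\in E$, and choose $r_k\in E_k$ with $r_k\to r$. Let $\chi$ be a smooth real function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$. For a large integer $J$, set
\[
\phi_{k,j}:=\chi(j/J)X_k^jr_k .
\]
Then $\phi_k\in\ell^2$, and $(L^+(\eta_k)\phi_k)_j=z_k\phi_{k,j}$ for $|j|>J+l_0$. Since $|z_k|=1$ and $L^+(\eta_k)$ is a contraction for the $S^+$-norm,
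\[
\sum_{|j|\leq J+l_0}\Big(|\phi_{k,j}|^2_{S^+}-|(L^+(\eta_k)\phi_k)_j|_{S^+}^2\Big)\geq0 .
\]
We let $k\to\infty$ in this finite sum. The limit $\phi_j=\chi(j/J)r$ satisfies
\[
(L^+(0)\phi)_j=\phi_j-J^{-1}\chi'(j/J)A_1^+r+O(J^{-2}).
\]
Hence
\[
\frac2J\sum_j(\chi\chi')(j/J)\,\langle S^+A_1^+r,r\rangle\geq-\frac CJ .
\]
As $J\to\infty$, this gives $\langle S^+A_1^+r,r\rangle\geq0$. So $E$ is outgoing.
\end{proof}

\subsection{The resolvent estimate}

\begin{lemma}\label{L:res}
If $|z|\geq1$, $\eta\in\T^m$ and $(z,\eta)\neq(1,0)$, then $z-L(\eta)$ is invertible on $\ell^2$. If moreover $|z|=1$ and $(z-L(\eta))(V\psi+w)=b$ with $w\in\ell^2$ and $\Lambda w=0$, then
\begin{equation}\label{res}
\|w\|_\loc+(|z-1|+|\eta|)\,|\psi|\lesssim\|b\|_\ex .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{diss}, the matrices $z-g^\pm(\xi_1,\eta)$ are invertible for all real $\xi_1$. Apart from the site $j=0$, the operator $z-L^\flat(\eta)$ is thus the direct sum of two block Toeplitz operators with continuous invertible symbols. Such operators are Fredholm. Since $B(\eta)$ is compact, $z-L(\eta)$ is Fredholm too. Moving $z$ radially to infinity shows that its index is $0$. By Hypothesis \ref{H3}, it is invertible. By continuity of the resolvent, \eqref{res} holds outside any neighborhood of $(1,0)$.

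Suppose that \eqref{res} fails. After extraction, we get sequences $(z_k,\eta_k)$ satisfying \eqref{seq}, and solutions $(w_k,\psi_k,b_k)$ such that, with $\theta_k:=\rho_k\psi_k$,
\[
\|w_k\|_\loc+|\theta_k|=1,\qquad\Lambda w_k=0,\qquad\|b_k\|_\ex\to0,\qquad\theta_k\to\theta .
\]
Since $L(0)V=V$, we have, in the norm $\|\cdot\|_\ex$,
\begin{equation}\label{wk}
\tilde b_k:=(z_k-L(\eta_k))w_k=b_k-\rho_k^{-1}(z_k-L(\eta_k))V\theta_k\longrightarrow-\big(i\tau-\dot L(\eta)\big)V\theta .
\end{equation}

We write $z_kw_k=L^\flat(\eta_k)w_k+R_k$. By \eqref{Bloc}, the sequences $R_k:=B(\eta_k)w_k+\tilde b_k$ are bounded for $\|\cdot\|_\ex$. Since $|z_k|=1$, \eqref{energy} and \eqref{dual} give $\tn{w_k}_{\eta_k}\lesssim1$. Hence $|w_{k,j}|\lesssim1+|j|^{1/2}$. A subsequence of $w_k$ therefore converges pointwise and for $\|\cdot\|_\loc$. By \eqref{wk}, its limit $w$ solves \eqref{inner}, and
\[
\|w\|_\loc+|\theta|=1,\qquad\Lambda w=0 .
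\]

Next,
\[
(z_k-L^\pm(\eta_k))\Pi^\pm w_k=\Pi^\pm\tilde b_k+\big(\Pi^\pm L(\eta_k)-L^\pm(\eta_k)\Pi^\pm\big)w_k .
\]
The last operator has coefficients $O(e^{-2\alpha|j|})$, so the right-hand side is bounded for $\|\cdot\|_\ex$. By Lemma \ref{L:far}, $w$ has limits at $\pm\infty$ that lie in outgoing subspaces. Hypothesis \ref{H4} gives $\theta=0$ and $w\in V\C^q$. Then $\Lambda w=0$ forces $w=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}

Fix $\eta\neq0$ and drop it from the operators. Set
\[
\mathcal I:=\mathrm e_\eta(w^0,\psi^0)+\sum_{n<n_1}\tn{R^n}_{\eta,*}^2 .
\]

\head{The case $\delta=0$}

We set $R^n:=0$ for $n\geq n_1$, and extend $v^n=V\psi^n+w^n$ to all times as the solution of $v^{n+1}=Lv^n+R^n$. We prove a slightly stronger form of \eqref{linest}:
\begin{equation}\label{strong}
\sup_n\mathrm e_\eta(w^n,\psi^n)+\sum_{n\geq0}\Big(\mathrm d_\eta(w^n,\psi^n)+|\psi^{n+1}-\psi^n|^2\Big)\lesssim\mathcal I .
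\end{equation}

\emph{Step 1: removing the data.} Define
\[
w_\flat^0:=w^0,\qquad w_\flat^{n+1}:=L^\flat w_\flat^n+R^n,\qquad\psi_\flat^n:=e^{-n|\eta|}\psi^0 .
\]
Summing \eqref{energy} and a geometric series, we get
\begin{equation}\label{flat}
\sum_n\Big(\tn{w^n_\flat}_\eta^2+|\eta|^2|\psi_\flat^n|^2+|\psi_\flat^{n+1}-\psi_\flat^n|^2\Big)\lesssim\mathcal I .
\end{equation}
The difference $\tilde v^n:=v^n-w_\flat^n-V\psi_\flat^n$ satisfies $\tilde v^0=0$ and
\[
\tilde v^{n+1}=L\tilde v^n+b^n,\qquad b^n:=Bw_\flat^n+(L-e^{-|\eta|})V\psi_\flat^n .
\]
Since $L(0)V=V$, we have $\|(L-I)V\|_\ex\lesssim|\eta|$. Thus \eqref{Bloc}, \eqref{dual} and \eqref{flat} give $\sum_n\|b^n\|_\ex^2\lesssim\mathcal I$.

\emph{Step 2: estimate near the shock.} By Lemma \ref{L:res}, the spectral radius of $L(\eta)$ is less than $1$. Hence $\tilde v$ is square summable in time, and for almost every $z$ on the unit circle,
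\[
(z-L)\sum_n\tilde v^nz^{-n}=\sum_nb^nz^{-n}.
\]
Write $\tilde v^n=V\tilde\psi^n+\tilde w^n$ with $\Lambda\tilde w^n=0$. By \eqref{res} and Plancherel's theorem in time,
\[
\sum_n\Big(\|\tilde w^n\|_\loc^2+|\tilde\psi^{n+1}-\tilde\psi^n|^2+|\eta|^2|\tilde\psi^n|^2\Big)\lesssim\mathcal I .
\]
Now
\[
\psi^n=\tilde\psi^n+\psi^n_\flat+\Lambda w_\flat^n,\qquad w^n=\tilde w^n+w_\flat^n-V\Lambda w_\flat^n,\qquad|\Lambda w_\flat^n|\lesssim\tn{w^n_\flat}_\eta .
\]
With \eqref{flat}, we deduce that
\begin{equation}\label{near}
\sum_n\Big(\|w^n\|_\loc^2+|\psi^{n+1}-\psi^n|^2+|\eta|^2|\psi^n|^2\Big)\lesssim\mathcal I .
\end{equation}

\emph{Step 3: global estimate.} We rewrite \eqref{lin} as
\[
w^{n+1}=L^\flat w^n+R^n+\Big(Bw^n-V(\psi^{n+1}-\psi^n)+(L-I)V\psi^n\Big).
\]
By \eqref{near}, the squares of the norms $\|\cdot\|_\ex$ of the bracket have sum at most $C\mathcal I$. Summing \eqref{energy} gives
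\[
\sup_n\|w^n\|^2+\sum_n\tn{w^n}^2_\eta\lesssim\mathcal I .
\]
Finally, by \eqref{near} and the Cauchy--Schwarz inequality,
\[
|\eta||\psi^n|^2\leq|\eta||\psi^0|^2+\sum_{n'\geq0}|\psi^{n'+1}-\psi^{n'}|\;|\eta|\big(|\psi^{n'+1}|+|\psi^{n'}|\big)\lesssim\mathcal I .
\]
This proves \eqref{strong}.

\head{The case of small $\delta$}

A solution of \eqref{lin} with parameter $\delta$ solves \eqref{lin} with parameter $0$ and the additional source
\[
(L_\delta-L)w^n-(V^\delta-V)(\psi^{n+1}-\psi^n)+\big((L_\delta-I)V^\delta-(L-I)V\big)\psi^n .
\]
The coefficient of $\psi^n$ vanishes at $\eta=0$ and at $\delta=0$. By Hypothesis \ref{H1}, the norm $\|\cdot\|_\ex$ of this source is at most
\[
C|\delta|\big(\|w^n\|_\loc+|\psi^{n+1}-\psi^n|+|\eta||\psi^n|\big).
\]
We apply \eqref{strong}, with this source included for $n<n_1$. If $|\delta|\leq\delta_1$ and $\delta_1$ is small, the new finite sum is absorbed by the left-hand side. This gives \eqref{linest}. \qed

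\section{Appendix}

\noindent\textbf{\large Proof of Proposition \ref{P1}}\medskip

The first assertion is an instance of the uniqueness of invariant maximal semidefinite subspaces under a sign condition; see Ran and Rodman \cite{RR}. We give a direct proof for the sign $+$; the other sign follows by reflection. We drop the superscript $+$ on matrices and work in a basis orthonormal for $S^+$, so that the matrices $A_a$ are Hermitian. Set $[r,r']:=\langle A_1r,r'\rangle$ and $H:=H^+(\zeta)$.

The matrix $H$ is skew-adjoint for $[\cdot,\cdot]$. Its generalized eigenspaces for $\mu$ and $\mu'$ are therefore orthogonal for this form, unless $\mu+\overline{\mu'}=0$. In particular, the form vanishes on the stable subspace $E_s$ of $H$.

\emph{Structure of an imaginary eigenvalue.} Let $i\xi_0$ be an eigenvalue of $H$ with $\xi_0\in\R$, and let $G$ be its generalized eigenspace. Since $\zeta\neq0$, we have $(\xi_0,\eta)\neq0$. Set
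\[
P(s):=\tau+(\xi_0+s)A_1+\eta\cdot A,\qquad\Jc:=-A_1^{-1}P(0)=-i(H-i\xi_0),
\]
so that $P(s)=A_1(s-\Jc)$. The matrix $\Jc$ is self-adjoint for $[\cdot,\cdot]$.

By constant multiplicity, for small real $s$, the Hermitian matrix $P(s)$ has a single eigenvalue near $0$. This eigenvalue and its orthogonal eigenprojector $\Pi(s)$ are analytic. The eigenvalue is not identically zero, because $A_1$ is invertible. It thus equals $as^l+O(s^{l+1})$ with $a\in\R\setminus\{0\}$ and $l\geq1$, and
\[
s^l(s-\Jc)^{-1}=s^lP(s)^{-1}A_1\longrightarrow a^{-1}\Pi(0)A_1\qquad\text{as }s\to0 .
\]
Let $P_G$ be the spectral projector onto $G$. Comparing with the Laurent expansion of $(s-\Jc)^{-1}$, we find
\[
\Jc^lP_G=0,\qquad\Jc^{l-1}P_G=a^{-1}\Pi(0)A_1 .
\]
The last matrix has rank $\dim\ker\Jc$. So all Jordan blocks of $\Jc$ on $G$ have size $l$, and
\begin{equation}\label{sign}
[\Jc^{l-1}r,r]=a^{-1}|\Pi(0)A_1r|^2\neq0\qquad\text{for }r\in G\setminus\Jc G .
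\end{equation}
Define $G_+:=\Jc^{(l-1)/2}G$ if $l$ is odd and $a>0$, and $G_+:=\Jc^{\lceil l/2\rceil}G$ otherwise. The form is nonnegative on $G_+$.

\emph{The largest outgoing subspace.} Let $E$ be outgoing, with $E\cap G\neq\{0\}$. Let $k$ be the largest integer such that $E\cap G\subset\Jc^kG$. Then $E$ contains a vector $r_1=\Jc^kr$ with $r\in G\setminus\Jc G$.

Suppose that $2k\leq l-2$. Then $E$ also contains $r_2=\Jc^{l-1-k}r$. We have $[r_2,r_2]=0$, while $[r_1,r_2]\neq0$ by \eqref{sign}. This contradicts the Cauchy--Schwarz inequality for the nonnegative form on $E$. Hence $2k\geq l-1$. If $2k=l-1$, then $[r_1,r_1]\geq0$ and \eqref{sign} force $a>0$. In all cases, $E\cap G\subset G_+$.

Let $E^+(\zeta)$ be the sum of $E_s$ and of all the spaces $G_+$. It is outgoing. It contains every outgoing subspace, since an invariant subspace splits along the generalized eigenspaces. Its dimension is at most $n^+$, because the form is nonnegative on it.

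For $\epsilon>0$, the solutions of $r'=(H-\epsilon A_1^{-1})r$ satisfy $[r,r]'=-2\epsilon|r|^2$. So this matrix has no imaginary eigenvalue, and the form is positive definite on its stable subspace and negative definite on its unstable subspace. The stable subspace therefore has dimension $n^+$. Each of its limit points as $\epsilon\to0^+$ is outgoing and has dimension $n^+$, so it equals $E^+(\zeta)$.

\emph{The criterion.} Let $(w,\theta)$ be as in Hypothesis \ref{H4}, so that $w^\pm\in E^\pm(\zeta)$. We sum \eqref{inner} over $j$. By the conservative form \eqref{scheme}, the differences in $j$ telescope, and
\[
A_1^+w^+-A_1^-w^-+i\Big(\tau M+\sum_{a\geq2}\eta_aG_a\Big)\theta=0 .
\]
Condition (b) gives $\theta=0$ and $w^\pm=0$. Condition (a) then gives $w\in V\C^q$. \qed

\end{document}
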